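\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Subspaces of spans of independent random variables]
{On subspaces of $L_p$ which embed into the span of independent
random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2$. We describe the subspaces of $L_p$ which embed into the span
of independent copies of a mean zero random variable or, equivalently,
into Rosenthal's space $X_p$. They are exactly the subspaces of $L_p$ which
embed into some Orlicz sequence space, and exactly those which can be
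renormed to have Kalton's property $(M)$. They are also characterized by
one inequality for weakly null sequences. The description extends to
reflexive subspaces of $L_1$. As an application, we prove a uniqueness
theorem for the distribution of an arbitrary, not necessarily independent,
sequence spanning $l_M$ in $L_p$.
\end{abstract}

\maketitle

\section{Introduction}

Independence is the classical source of subspaces of $L_p=L_p[0,1]$,
$1\le p<2$. M.I. Kadec \cite{Kad} embedded $l_q$, $p<q<2$, by means of
stable random variables. J. Bretagnolle and D. Dacunha-Castelle
\cite{BD,DC} showed that independent identically distributed (i.i.d.)
mean zero variables always span an Orlicz sequence space, and that every
Orlicz sequence space in $L_1$ other than $l_1$ is obtained in this way.
The relation between the Orlicz function $M$ and the distribution was
studied in \cite{AS,ASZ}. In particular, S. Astashkin, F. Sukochev and
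D. Zanin \cite{ASZ} proved that the tail of the distribution must be
equivalent to $M(1/\tau)$ if $M$ is $(p+\varepsilon)$-convex and
$(2-\varepsilon)$-concave.

These results concern spaces with a symmetric basis. Here we take an
arbitrary subspace $X$ of $L_p$, with no assumption on bases or
approximation properties, and ask when it embeds into the span of
independent random variables.

For $p>2$ the answer is known. By the work of H.P. Rosenthal \cite{R1},
the question is then whether $X$ embeds into $l_p\oplus l_2$ or,
equivalently, into the space $X_p$ spanned by independent three-valued
variables. After partial results of W.B. Johnson and E. Odell
\cite{JO1,JO2}, it was settled by R. Haydon, E. Odell and
Th. Schlumprecht \cite{HOS}: this happens if and only if $X$ does not
contain $l_p(l_2)$. For $1<p<2$, the subspaces of $L_p$ which embed into
$l_p$ were characterized by Johnson \cite{J} (see \cite{KW} for the almost
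isometric version). Spans of independent variables are much richer in this
range, since they include all $p$-convex and $2$-concave Orlicz sequence
spaces. We are not aware of an earlier description of their subspaces.

We need two notions. A Banach space $X$ has \emph{property $(M)$} of
N.J. Kalton \cite{K2} if
$$\limsup_k\|x+x_k\|=\limsup_k\|y+x_k\|$$
whenever $\|x\|=\|y\|$ and $(x_k)$ is weakly null.

Next, fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and write $\Lim$
for the iterated limit $\lim_{k_1,\mathcal U}\cdots\lim_{k_N,\mathcal U}$.
For weakly null sequences $\sigma_i=(x^i_k)_{k=1}^\infty$ in $X$, set
$$[\sigma_1,\dots,\sigma_N]=\Lim\|x^1_{k_1}+\dots+x^N_{k_N}\|,\qquad
[\sigma]_n=[\,\underbrace{\sigma,\dots,\sigma}_{n}\,].$$
We say that $X$ satisfies \emph{condition $(O)$} if there is $C_0\ge1$
such that, for all $N$, all weakly null sequences $\sigma_1,\dots,\sigma_N$
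in $X$ and all $n_1,\dots,n_N\in\mathbb N$,
\begin{equation}\label{O}
\max_{i\le N}\,[\sigma_i]_{n_i}\le1\quad\text{and}\quad
\sum_{i=1}^N\frac1{n_i}\le1
\quad\Longrightarrow\quad[\sigma_1,\dots,\sigma_N]\le C_0.
\end{equation}
This condition is invariant under isomorphisms. If $X=l_M$ and
$\sigma_i=(t_ie_k)_k$, then $[\sigma_i]_{n_i}\le1$ means that
$M(t_i)\le1/n_i$, so \eqref{O} imitates the definition of the Orlicz norm.

Our main result is the following.

\begin{thm}\label{main}
Let $1<p<2$ and let $X$ be a subspace of $L_p$. The following conditions
are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $X$ embeds into $X_p$;
\item $X$ embeds into the span in $L_p$ of independent copies of a mean
zero random variable $f\in L_p$;
\item $X$ embeds into an Orlicz sequence space $h_M$;
\item $X$ has an equivalent norm with property $(M)$;
\item $X$ satisfies condition $(O)$.
\end{enumerate}
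The random variable in {\rm (ii)} can be chosen to depend only on $p$.
\end{thm}

No $p$-convexity or $2$-concavity is required of $M$ in (iii). Thus the
representation of Orlicz spaces by i.i.d.\ variables extends to every
space which embeds both into $L_p$ and into an Orlicz sequence space.

\begin{cor}\label{cor L1}
A reflexive subspace of $L_1$ embeds into the span in $L_1$ of i.i.d.\
mean zero random variables if and only if it satisfies one (equivalently,
all) of the conditions {\rm (iii)--(v)}.
\end{cor}

The next corollary gives counterparts, for $p<2$, of theorems from
\cite{JO2} and \cite{HOS}.

\begin{cor}\label{cor quot}
Let $1<p<2$ and let $X$ be a subspace of $L_p$.
\begin{enumerate}[{\rm (a)}]
\item If $X$ is isomorphic to a quotient of a reflexive subspace of some
$h_M$, then $X$ embeds into $X_p$.
\item If $X$ is isomorphic to a quotient of $L_p$, then either $X$ embeds
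into $X_p$ or $X$ has a quotient isomorphic to $l_p(l_2)$, but not both.
\end{enumerate}
\end{cor}

Our method also removes independence from the uniqueness theorem of
\cite{ASZ} when $p>1$. A change of density has to be allowed, since it is
an isometry of $L_p$ and alters distributions.

\begin{thm}\label{unique}
Let $1<p<2$, let $M$ be a $p$-convex and $2$-concave Orlicz function with
$M(1)=1$, and let $(f_k)$ be any sequence in $L_p$ equivalent to the unit
vector basis of $l_M$. There are $h>0$ with $\|h\|_p=1$ and $C>0$ such
that, for $d\mu=h^p\,d\lambda$ and $g_k=f_k/h$, and for every $0<t\le1$,
all limit points of the sequence
$$\frac1{M(t)}\int\min\{|tg_k|^2,|tg_k|^p\}\,d\mu,\qquad k\ge1,$$
lie in $[C^{-1},C]$. If $M$ is $(p+\varepsilon)$-convex and
$(2-\varepsilon)$-concave for some $\varepsilon>0$, then $C$ can be chosen
so that the same holds, for every $\tau\ge1$, for the sequence
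$$\frac{\mu\{|g_k|\ge\tau\}}{M(1/\tau)},\qquad k\ge1.$$
\end{thm}

The central step is Theorem \ref{density} in Section \ref{sec density}.
Every weakly null sequence in $L_p$ behaves, at a given scale, like an
independent one after a suitable change of density. We show that under
condition $(O)$ one density serves all sequences and all scales.
Theorem \ref{main} and its corollaries are proved in Section
\ref{sec main}, and Theorem \ref{unique} in Section \ref{sec unique}.

Several of the tools are classical. Iterated limits of this kind come from
\cite{Al,KM}. Finding a density by a minimax argument follows Rosenthal
\cite{R2} and B. Maurey. The closest earlier result of that type is
Kalton's theorem \cite{K1} that $X$ embeds into $L_p$ as soon as $l_p(X)$
embeds into $L_0$. The blocking argument in Section \ref{sec main} is
Johnson's \cite{J} (see also \cite{OS}).

In Section \ref{sec sharp} we show that $(O)$ cannot be tested on the
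spreading models of $X$ alone, and that reflexivity is needed in Corollary
\ref{cor L1}. We do not obtain a description of non-reflexive subspaces
of $L_1$, and we leave the following question open.

\begin{question}
If a non-reflexive subspace of $L_1$ embeds into some $h_M$, does it embed
into the span in $L_1$ of independent random variables?
\end{question}

\section{Preliminaries and auxiliary results}

All spaces are real, subspaces and spans are closed, and embeddings are
isomorphic. The Lebesgue measure is denoted by $\lambda$, and $a\sim b$
means that $a/b$ lies between two positive constants. Unless stated
otherwise, $1<p<2$.

\subsection{Orlicz spaces and the space $X_p$}
An Orlicz function is an increasing convex function $M$ on $[0,\infty)$
with $M(0)=0$. It is $p$-convex (respectively, $q$-concave) if
$M(t^{1/p})$ is convex (respectively, $M(t^{1/q})$ is concave). The space
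$l_M$ has the norm
$$\|a\|=\inf\Big\{\rho>0:\ \sum_jM(|a_j|/\rho)\le1\Big\},$$
and $h_M$ is the span of the unit vectors $e_j$ in $l_M$. If $M$ is
$2$-concave, then $h_M=l_M$. When $M$ is allowed to depend on $j$, we say
that the norm is given by the modular $\sum_jM_j(|a_j|)$.

For $t\in\mathbb R$ and $v\ge0$, put
$$\psi(t,v)=\frac{t^2}{(|t|+v)^{2-p}},\qquad\psi(0,0)=0,\qquad
\psi(t)=\psi(t,1).$$
Then $\psi(t,v)\le|t|^p$ and
\begin{equation}\label{psi min}
\tfrac12\min\{t^2,|t|^p\}\le\psi(t)\le\min\{t^2,|t|^p\}.
\end{equation}
The function $\psi(t,v)$ is homogeneous of degree $p$, and it is convex
and non-increasing in $v$. It is also convex in $t$, because for $t>0$
$$\partial_t^2\psi=(t+v)^{p-4}\big(2v^2+4(p-1)tv+p(p-1)t^2\big).$$
Direct computation gives, for $r\ge1$,
\begin{equation}\label{scaling}
\psi(rt,v)\le r^2\psi(t,v),\qquad\psi(t,v/r)\le r^{2-p}\psi(t,v),
\end{equation}
\begin{equation}\label{derivatives}
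|\partial_t\psi(t,v)|\le2|t|^{p-1},\qquad
|\partial_v\psi(t,v)|\le|t|^{p-1}.
\end{equation}

We use Rosenthal's inequality in the following form, due to Johnson and
Schechtman \cite{JS}. It also holds for $p=1$, with $\psi$ defined by the
same formula.

\begin{lem}\label{js}
If $\xi_j\in L_p$ are independent and have mean zero, then
$\|\sum_ja_j\xi_j\|_p$ is equivalent to the norm given by the modular
$\sum_j\E\psi(a_j\xi_j)$.
\end{lem}

In particular, let $0<w_j\le1$, and let $\xi_j$ be independent, symmetric
and $\{-1,0,1\}$-valued, with $\E|\xi_j|=w_j$. Their span is isomorphic to
the sequence space $X_{p,w}$ with the modular $\sum_jw_j\psi(a_j)$.
Rosenthal \cite{R1} proved that all the spaces $X_{p,w}$ for which
$\sum_{w_j<\varepsilon}w_j=\infty$ for every $\varepsilon>0$ are mutually
isomorphic. This space is $X_p$. Adjoining further weights, we see that
every $X_{p,w}$ embeds into $X_p$.

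\subsection{Sums of weakly null sequences in $L_p$}
Let $\F_n$ be the algebra generated by the dyadic intervals of length
$2^{-n}$, and let $P_n$ be the conditional expectation onto $\F_n$. By
Burkholder's inequality \cite{Bu}, there is $B=B_p\ge1$ such that
\begin{equation}\label{burk}
B^{-1}\Big\|\sum_jd_j\Big\|_p\le\Big\|\Big(\sum_jd_j^2\Big)^{1/2}\Big\|_p
\le B\Big\|\sum_jd_j\Big\|_p
\end{equation}
for every $L_p$-convergent series of martingale differences on any
probability space.

\begin{lem}\label{pointwise}
Let $t_1,\dots,t_N\in\mathbb R$, $s_0=0$ and
$s_j=(t_1^2+\dots+t_j^2)^{1/2}$. For every $v\ge0$,
$$\frac12\sum_{j=1}^N\psi(t_j,s_{j-1})\le s_N^p\le
v^p+2\sum_{j=1}^N\psi(t_j,v).$$
\end{lem}

\begin{proof}
Since $s_j\le|t_j|+s_{j-1}$ and $u\mapsto u^{p/2}$ is concave, we have,
for $t_j\ne0$,
$$\psi(t_j,s_{j-1})\le(s_j^2-s_{j-1}^2)s_j^{p-2}
\le\frac2p(s_j^p-s_{j-1}^p).$$
Summation gives the first inequality. The second is trivial if $s_N\le v$.
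If $s_N>v$, then $|t_j|+v\le2s_N$, and so
$\sum_j\psi(t_j,v)\ge2^{p-2}s_N^p\ge s_N^p/2$.
\end{proof}

For $x\in L_p$, $0\le V\in L_p$ and a weakly null sequence $\sigma=(x_k)$
in $L_p$, define
$$\Phi_V(x)=\int\psi(x,V)\,d\lambda,\qquad
\Phi_V(\sigma)=\lim_{k,\mathcal U}\Phi_V(x_k).$$
By \eqref{derivatives} and H\"older's inequality, if
$\|x\|_p,\|y\|_p\le R$, then
\begin{equation}\label{lip}
|\Phi_V(x)-\Phi_W(y)|\le4R^{p-1}\big(\|x-y\|_p+\|V-W\|_p\big).
\end{equation}
Hence $V\mapsto\Phi_V(\sigma)$ is convex and continuous. It is therefore
weakly lower semicontinuous on the weakly compact convex set
$$\V=\{V\in L_p:\ V\ge0,\ \|V\|_p\le1\},$$
and we may put
$$m(\sigma)=\min_{V\in\V}\Phi_V(\sigma).$$

\begin{prop}\label{asymp}
Let $\sigma_j=(x^j_k)_k$, $1\le j\le N$, be weakly null in $L_p$. Put
$S_0=0$ and $S_j=(\sum_{i\le j}|x^i_{k_i}|^2)^{1/2}$, so that $S_j$
depends on $k_1,\dots,k_j$. Then
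\begin{equation}\label{upper}
[\sigma_1,\dots,\sigma_N]^p\le
B^p\Big(1+2\sum_{j=1}^N\Phi_V(\sigma_j)\Big),\qquad V\in\V,
\end{equation}
and
\begin{equation}\label{lower}
\frac1N\sum_{j=1}^N\Lim\Big(N\Phi_{S_{j-1}}(\sigma_j)+\|S_{j-1}\|_p^p\Big)
\le3B^p[\sigma_1,\dots,\sigma_N]^p.
\end{equation}
\end{prop}

\begin{proof}
Fix $\delta>0$ and let $t_0=0$. Once $k_1,\dots,k_{j-1}$ and $t_{j-1}$ are
chosen, we have $\|P_{t_{j-1}}x^j_{k_j}\|_p<\delta$ for all large $k_j$.
For each such $k_j$ there is $t_j>t_{j-1}$ with
$\|x^j_{k_j}-P_{t_j}x^j_{k_j}\|_p<\delta$. Thus, in the iterated limit,
the vectors $x^j_{k_j}$ are within $2\delta$ of the martingale differences
$(P_{t_j}-P_{t_{j-1}})x^j_{k_j}$. Applying \eqref{burk} and letting
$\delta\to0$, we get
$$B^{-1}[\sigma_1,\dots,\sigma_N]\le\Lim\|S_N\|_p
\le B[\sigma_1,\dots,\sigma_N].$$
Now integrate the inequalities of Lemma \ref{pointwise} and apply $\Lim$.
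The second one gives \eqref{upper}. Since $S_{j-1}$ does not depend on
$k_j$, the first one gives
$$\sum_{j=1}^N\Lim\Phi_{S_{j-1}}(\sigma_j)\le2\Lim\|S_N\|_p^p.$$
Together with $S_{j-1}\le S_N$, this yields \eqref{lower}.
\end{proof}

The quantity $m(\sigma)$ is thus determined, up to constants, by the
norms $[\sigma]_n$.

\begin{lem}\label{m lemma}
Let $\sigma$ be weakly null in $L_p$ and let $n\in\mathbb N$.
\begin{enumerate}[{\rm (i)}]
\item If $n\,m(\sigma)\le1$, then $[\sigma]_n\le3B$.
\item If $[\sigma]_n\le1$, then $n\,m(\sigma)\le16B^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{upper}. In (ii), \eqref{lower} provides
$S\ge0$ with $n\Phi_S(\sigma)+\|S\|_p^p\le4B^p$. Then $V=S/(4B)\in\V$, and
$n\Phi_V(\sigma)\le(4B)^{2-p}\,4B^p\le16B^2$ by \eqref{scaling}.
\end{proof}

\section{When does one density serve all weakly null sequences?}
\label{sec density}

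The function $V$ at which $m(\sigma)$ is attained depends on $\sigma$.
The next theorem removes this dependence.

\begin{thm}\label{density}
Let $X$ be a subspace of $L_p$ satisfying condition $(O)$. There are $h>0$
with $\|h\|_p=1$ and $A>0$ such that
$$m(\sigma)\le\Phi_h(\sigma)\le A\,m(\sigma)$$
for every weakly null sequence $\sigma$ in $X$ with $m(\sigma)\le1$.
\end{thm}

We shall use Ky Fan's lemma \cite[9.10]{DJT} in the following form. Let
$\mathcal G$ be a family of convex lower semicontinuous real functions on
a compact convex set. If every convex combination of members of
$\mathcal G$ takes a value at most $c$, then there is a point at which all
members of $\mathcal G$ are at most $c$.

\begin{proof}
Call a pair $(\sigma,n)$ \emph{admissible} if $\sigma$ is weakly null in
$X$, $n\in\mathbb N$ and $n\,m(\sigma)\le1$. We first claim that every
finite list of admissible pairs $(\tau_j,\nu_j)$, $1\le j\le N$, satisfies
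\begin{equation}\label{list}
[\tau_1,\dots,\tau_N]\le3BC_0(2s+1),\qquad s=\sum_{j=1}^N\frac1{\nu_j}.
\end{equation}
Indeed, split the list greedily into consecutive groups, in each of which
the numbers $1/\nu_j$ have sum at most $1$. Any two adjacent groups have
total sum greater than $1$, so there are at most $2s+1$ groups. By Lemma
\ref{m lemma}(i), condition \eqref{O} applies to the sequences
$\tau_j/(3B)$ in each group. The triangle inequality gives \eqref{list}.

Let $(\sigma_i,n_i)$, $1\le i\le r$, be admissible, and let $\alpha_i\ge0$,
$\sum_i\alpha_i=1$. Consider
$$G(V)=\sum_{i=1}^r\alpha_in_i\Phi_V(\sigma_i),\qquad0\le V\in L_p.$$
We want to use each $\sigma_i$ exactly $\alpha_in_i$ times in
\eqref{list}. These numbers may be much smaller than $1$, so we choose the
list at random.

Fix an integer $N\ge\sum_i\alpha_in_i$. Let $(\tau_j,\nu_j)$,
$1\le j\le N$, be independent random pairs, each equal to $(\sigma_i,n_i)$
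with probability $\alpha_in_i/N$, and to $(0,\infty)$ with the remaining
probability. Pairs of the last kind affect neither side of \eqref{list}.
The variable $s=\sum_j1/\nu_j$ is a sum of independent variables with
values in $[0,1]$, and $\E s=\sum_i\alpha_i=1$. Therefore $\E s^2\le2$ and
$$\E(2s+1)^p\le\E(2s+1)^2\le13.$$
Define $K\ge1$ by $K^p=13(3B^2C_0)^p$. Applying \eqref{lower} to the
random list and then using \eqref{list}, we obtain
\begin{equation}\label{random}
\frac1N\sum_{j=1}^N\E\Lim\Big(N\Phi_{S_{j-1}}(\tau_j)+\|S_{j-1}\|_p^p\Big)
\le3K^p.
\end{equation}
The expectation is a finite sum, so it commutes with $\Lim$. For fixed
$k_1,\dots,k_{j-1}$, the function $S_{j-1}$ depends only on
$\tau_1,\dots,\tau_{j-1}$. Hence the average of
$N\Phi_{S_{j-1}}(\tau_j)$ over $\tau_j$ equals $G(S_{j-1})$, and
\eqref{random} becomes
$$\frac1N\sum_{j=1}^N\E\Lim\Big(G(S_{j-1})+\|S_{j-1}\|_p^p\Big)\le3K^p.$$
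Consequently, there is $S\ge0$ with $G(S)+\|S\|_p^p\le4K^p$. The function
$V=S/(4K)$ belongs to $\V$, and \eqref{scaling} gives
$$G(V)\le(4K)^{2-p}\,4K^p\le16K^2.$$

The constant $K$ does not depend on $G$. By Ky Fan's lemma, applied on
$\V$ with the weak topology, there is $h_0\in\V$ such that
$$n\Phi_{h_0}(\sigma)\le16K^2\quad\text{for all admissible }(\sigma,n).$$
If $0<m(\sigma)\le1$, take $n=\lfloor1/m(\sigma)\rfloor$. If
$m(\sigma)=0$, let $n\to\infty$. In both cases
$\Phi_{h_0}(\sigma)\le32K^2m(\sigma)$. Finally, put
$h=(h_0+1)/\|h_0+1\|_p$. Since $h\ge h_0/2$, we have
$\Phi_h\le2\Phi_{h_0}$, which proves the upper estimate with $A=64K^2$.
The lower estimate holds because $h\in\V$.
\end{proof}

\section{When does a subspace of $L_p$ embed into the span of independent
copies?}\label{sec main}

We prove the implications of Theorem \ref{main} in cyclic order, starting
with the main one. We may assume that $X\ne\{0\}$.

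\subsection{The implication ${\rm (v)\to(i)}$}
Let $h$ and $A$ be given by Theorem \ref{density}, and let
$d\mu=h^pd\lambda$. The map $x\mapsto x/h$ is a lattice isometry of $L_p$
onto $L_p(\mu)$, and by homogeneity
$$\Phi_V(x)=\int\psi(x/h,V/h)\,d\mu.$$
In this subsection we therefore regard $X$ as a subspace of $L_p(\mu)$,
and define $P_n$, $\Phi_V$ and $\V$ with respect to the probability
measure $\mu$. Write $\Phi(x)=\int\psi(x)\,d\mu$. Since
$\Phi_V(x)\le\|x\|_p^p$, Theorem \ref{density} shows that
\begin{equation}\label{one density}
\Phi(\sigma)\le A\,\Phi_V(\sigma),\qquad V\in\V,
\end{equation}
for every weakly null $\sigma=(x_k)$ in $X$ with
$\limsup_k\|x_k\|_p\le1$.

\begin{lem}\label{far}
Let $n\ge0$ and $\varepsilon>0$. For all sufficiently large
$l\in\mathbb N$ we have
$$\Phi(y)\le A\,\Phi_V(y)+\varepsilon$$
whenever $V\in\V$ is $\F_n$-measurable, $\|y\|_p\le1$, $P_ly=0$ and
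$\dist(y,X)\le1/l$.
\end{lem}

\begin{proof}
The hypotheses on $y$ become stronger as $l$ grows. So, if the lemma
fails, there is a counterexample $(y_l,V_l)$ for every $l$. The sequence
$(y_l)$ is weakly null. Choose $x_l\in X$ with $\|x_l-y_l\|_p\le2/l$ and
put $\sigma=(x_l)$. The functions $V_l$ lie in a norm compact subset of
$\V$, so they converge along $\mathcal U$ to some $V\in\V$. By
\eqref{lip}, $\Phi(\sigma)\ge A\Phi_V(\sigma)+\varepsilon$, contrary to
\eqref{one density}.
\end{proof}

The next lemma is due to Johnson \cite{J}.

\begin{lem}\label{cut}
For every $l\in\mathbb N$ and $\delta>0$ there is $n>l$ such that, for
each $x\in X$ with $\|x\|_p\le1$, some integer $t\in(l,n]$ satisfies
$\dist(P_tx,X)\le\delta$.
\end{lem}

\begin{proof}
Otherwise, for each $n>l$ there is $x_n$ in the unit ball of $X$ with
$\dist(P_tx_n,X)>\delta$ for all $t\in(l,n]$. A subsequence converges
weakly to some $x\in X$. Choose $t>l$ with $\|P_tx-x\|_p<\delta$. Since
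$P_t$ has finite rank, $P_tx_n\to P_tx$ in norm along the subsequence.
This is a contradiction.
\end{proof}

Define $0=n_0<l_1<n_1<l_2<n_2<\cdots$ as follows. Given $n_{k-1}$, choose
$l_k$ by Lemma \ref{far} with $n=n_{k-1}$ and $\varepsilon=2^{-k}$. Then
choose $n_k$ by Lemma \ref{cut} with $l=l_k$ and $\delta=1/(2l_k)$. Put
$$D_1=P_{n_1},\qquad D_k=P_{n_k}-P_{n_{k-1}}\quad(k\ge2).$$
Let $W$ be the space of sequences $(z_k)$, where $z_k$ is
$\F_{n_k}$-measurable, with the norm given by the modular
$\sum_k\Phi(z_k)$. Listing the values of each $z_k$ on the atoms of
$\F_{n_k}$, we identify $W$ with a space $X_{p,w}$, whose weights are the
$\mu$-measures of these atoms. It suffices to show that
$$Tx=(D_kx)_{k=1}^\infty$$
defines an embedding of $X$ into $W$.

If $\sum_k\Phi(D_kx)\le1$, then Lemma \ref{pointwise} with $v=1$ and
\eqref{burk} give $\|x\|_p\le3B$. It remains to prove that $T$ is bounded.

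Let $x\in X$ and $\|x\|_p\le1/(2B)$. Choose $t_k\in(l_k,n_k]$ with
$\dist(P_{t_k}x,X)\le1/(2l_k)$, and set
$$y_1=P_{t_1}x,\qquad y_{k+1}=P_{t_{k+1}}x-P_{t_k}x\quad(k\ge1).$$
Then $\|y_{k+1}\|_p\le1$, $P_{l_k}y_{k+1}=0$ and
$\dist(y_{k+1},X)\le1/l_k$. Moreover,
$\|(\sum_jy_j^2)^{1/2}\|_p\le1$ by \eqref{burk}. Hence the function
$$V_k=\big(y_{k-1}^2+y_{k-3}^2+\cdots\big)^{1/2},$$
where only positive indices occur, is $\F_{n_{k-1}}$-measurable and belongs
to $\V$. By the choice of $l_k$,
$$\Phi(y_{k+1})\le A\,\Phi_{V_k}(y_{k+1})+2^{-k},\qquad k\ge1.$$
The first inequality of Lemma \ref{pointwise}, applied separately to the
$y_j$ with even and with odd indices, gives
$\sum_k\Phi_{V_k}(y_{k+1})\le4$. Since $\Phi(y_1)\le1$, we conclude that
$$\sum_{k=1}^\infty\Phi(y_k)\le4A+2.$$

Convexity of $\psi$ and \eqref{scaling} imply that $\Phi(P_nz)\le\Phi(z)$
and $\Phi(z\pm z')\le2\Phi(z)+2\Phi(z')$. Also,
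$D_kx=D_k(y_k+y_{k+1})$, because $n_{k-1}<t_k\le n_k$ for all $k$.
Therefore
$$\sum_k\Phi(D_kx)\le8\sum_k\big(\Phi(y_k)+\Phi(y_{k+1})\big)
\le16(4A+2).$$
Thus $\|Tx\|_W\le16(4A+2)$, and (i) follows. \qed

\subsection{The implication ${\rm (i)\to(ii)}$}
Let $X_p=X_{p,w}$. We construct $f$ whose independent copies span a space
containing $X_{p,w}$. This also proves the last assertion of Theorem
\ref{main}.

Choose $A_j\ge1$ with $w_j\psi(A_j)>1$, and then $c_j>0$ such that
$$A_j^2c_j^{-1}\sum_{i>j}c_i\le2^{-j-1},\qquad j\ge1.$$
For positive integers $N_j$, put $\pi_j=w_j/N_j$ and
$b_j=(c_j/\pi_j)^{1/p}$. Choose the $N_j$ successively so large that the
$b_j$ increase to infinity, $\pi_j\le2^{-j}$ and
$$A_j^2c_j^{-1}b_j^{p-2}\sum_{i<j}\pi_ib_i^2\le2^{-j-1}.$$
Let $f$ be symmetric, with $|f|=b_j$ with probability $\pi_j$, and $f=0$
otherwise. Then $\E|f|^p=\sum_jc_j<\infty$.

Let $(f_k)$ be independent copies of $f$, let $I_j\subset\mathbb N$ be
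disjoint sets with $|I_j|=N_j$, and put $u_j=b_j^{-1}\sum_{k\in I_j}f_k$.
By Lemma \ref{js}, $\|\sum_ja_ju_j\|_p$ is equivalent to the norm given by
the modular
$$\sum_jN_j\,\E\psi(a_jf/b_j)=\sum_j\big(w_j\psi(a_j)+R_j(a_j)\big),
\qquad R_j(a)=N_j\sum_{i\ne j}\pi_i\psi(ab_i/b_j).$$
Since $N_j\le b_j^p/c_j$, it follows from \eqref{psi min} that, for
$|a|\le A_j$,
$$0\le R_j(a)\le\frac{A_j^2}{c_j}
\Big(b_j^{p-2}\sum_{i<j}\pi_ib_i^2+\sum_{i>j}c_i\Big)\le2^{-j}.$$
If $\sum_jw_j\psi(a_j)\le1$, then $|a_j|\le A_j$ for all $j$, so the
modular above is at most $2$. It is always at least $\sum_jw_j\psi(a_j)$.
Hence $(u_j)$ is equivalent to the unit vector basis of $X_{p,w}$. \qed

\subsection{The implications ${\rm (ii)\to(iii)\to(iv)\to(v)}$}
By Lemma \ref{js}, the span in (ii) is isomorphic to $h_M$ with
$M(t)=\E\psi(tf)$. This gives (iii). Every $h_M$ has an equivalent norm
with property $(M)$ \cite[Proposition 4.1]{K2}, and this property passes
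to subspaces. This gives (iv).

To deduce (v), we may assume that the norm of $X$ itself has property
$(M)$. We use a recursion familiar from \cite{K2}. For a weakly null
sequence $\sigma=(x_k)$, the function
$$F_\sigma(t)=\lim_{k,\mathcal U}\|u+tx_k\|-1$$
does not depend on the unit vector $u\in X$, as one sees by passing to
subsequences. It is even and convex, and $F_\sigma(0)=0$. So it is
non-negative and non-decreasing on $[0,\infty)$. Given
$\sigma_1,\dots,\sigma_N$ and $x\ne0$, the numbers
$s_j=\Lim\|x+x^1_{k_1}+\dots+x^j_{k_j}\|$ satisfy
\begin{equation}\label{recursion}
s_0=\|x\|,\qquad s_j=s_{j-1}\big(1+F_{\sigma_j}(1/s_{j-1})\big).
\end{equation}

Suppose that $[\sigma]_n\le1$. Apply \eqref{recursion} with $\|x\|=1$ to
$n$ copies of $\sigma$. Then $1\le s_j\le s_n\le2$, whence
$(1+F_\sigma(1/2))^n\le2$ and $F_\sigma(1/2)\le1/n$.

Now let $\sigma_i$ and $n_i$ satisfy the hypothesis of \eqref{O}, and
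apply \eqref{recursion} with $\|x\|=2$. Since all $s_j\ge2$, we get
$$s_N\le2\prod_{i=1}^N\Big(1+\frac1{n_i}\Big)\le2e.$$
Thus $[\sigma_1,\dots,\sigma_N]\le2e+2$. This completes the proof of
Theorem \ref{main}. \qed

Note that the implications ${\rm (iii)\to(iv)\to(v)}$ hold for every
Banach space.

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor L1}]
The span of i.i.d.\ mean zero variables in $L_1$ is an Orlicz space by
Lemma \ref{js}. So its subspaces satisfy (iii), and hence (iv) and (v).

Conversely, let $X$ be a reflexive subspace of $L_1$ satisfying (v). By
Rosenthal's theorem \cite{R2}, $X$ embeds into $L_p$ for some $1<p<2$.
Therefore $X$ embeds into $l_M$, where $M(t)=\E\psi(tf)$ and $f$ is the
variable constructed above. Since
$$\psi(u)\sim\int_0^1\min\{(su)^2,|su|\}\,s^{-p-1}ds,$$
we may pass from $L_p$ to $L_1$ as follows. The product of the underlying
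probability with $s^{-p-1}ds$, $0<s<1$, has finite positive mass on the
set $\{s|f|\ge1\}$. Let $g$ be symmetric, with $|g|$ distributed as $s|f|$
under the normalized restriction to this set. Then $g\in L_1$ and
$|g|\ge1$. For $0<t\le1$, the set $\{s|f|<1\}$ contributes at most a
constant multiple of $t^2\,\E|f|^p$ to $M(t)$. Hence
$$M(t)\sim\E\min\{(tg)^2,|tg|\},\qquad0<t\le1.$$
By Lemma \ref{js} with $p=1$, independent copies of $g$ span $l_M$
in $L_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor quot}]
A separable reflexive space has property $(M)$ if and only if its dual
does \cite{K2,KW}. So, for such spaces, $(M)$ passes to quotients as well
as to subspaces. Part (a) now follows from Theorem \ref{main}.

In (b), $X^*$ embeds into $L_q$, where $q=p/(p-1)>2$. By \cite{HOS},
either $X^*$ contains $l_q(l_2)$ or $X^*$ embeds into $l_q\oplus l_2$. In
the first case, $l_p(l_2)$ is a quotient of $X$. In the second case, $X$
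is a quotient of $l_p\oplus l_2$. The latter space embeds into $X_p$
\cite{R1}, and hence into an Orlicz space, so (a) applies.

If both alternatives held, then $l_p(l_2)$ could be renormed to have
$(M)$, and so would satisfy $(O)$. This is false. Indeed, let $\sigma_i$
be $n^{-1/2}$ times the unit vector basis of the $i$-th copy of $l_2$.
Then $[\sigma_i]_n=1$, whereas $[\sigma_1,\dots,\sigma_n]=n^{1/p-1/2}$.
\end{proof}

\section{Uniqueness of distribution without independence}
\label{sec unique}

\begin{proof}[Proof of Theorem \ref{unique}]
The span $X$ of $(f_k)$ is isomorphic to $l_M$, so it satisfies $(O)$. Let
$h$ be given by Theorem \ref{density}. The sequence $(f_k)$ is weakly
null, being a bounded basic sequence in a reflexive space. Let $\sigma$ be
any subsequence of it. For some $D\ge1$, independent of $\sigma$,
$$\frac{t}{DM^{-1}(1/n)}\le[t\sigma]_n\le\frac{Dt}{M^{-1}(1/n)},
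\qquad t>0,\ n\ge1.$$

For $t\le1/D$, Lemma \ref{m lemma}(ii) with $n=\lfloor1/M(Dt)\rfloor$
gives $m(t\sigma)\le32B^2M(Dt)$. In particular, $m(t\sigma)\le1$ for
$t\le t_0$, where $t_0>0$ does not depend on $\sigma$. By Lemma
\ref{m lemma}(i), the inequality $n\,m(t\sigma)\le1$ implies
$nM(t/(3BD))\le1$. Hence $M(t/(3BD))\le2m(t\sigma)$ for $t\le t_0$.

Since $M(rt)\le r^2M(t)$ for $r\ge1$, Theorem \ref{density} yields
$\Phi_h(t\sigma)\sim M(t)$ for $t\le t_0$. By \eqref{scaling}, this
extends to $0<t\le1$. As $\sigma$ is an arbitrary subsequence, there is
$C_1$ such that
\begin{equation}\label{modular eq}
C_1^{-1}M(t)\le\liminf_k\int\psi(tg_k)\,d\mu\le
\limsup_k\int\psi(tg_k)\,d\mu\le C_1M(t)
\end{equation}
for $0<t\le1$. In view of \eqref{psi min}, this is the first assertion.

Now let $M$ be $(p+\varepsilon)$-convex and $(2-\varepsilon)$-concave. The
upper estimate of the tail follows from \eqref{modular eq}, since
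$$\psi(1)\,\mu\{|g_k|\ge\tau\}\le\int\psi(g_k/\tau)\,d\mu.$$
For the lower estimate we discard very small and very large values, as in
\cite{ASZ}. By \eqref{psi min}, for $r\ge1$ and all $u$,
$$\psi(u)\le\psi(r)\chi_{\{|u|\ge1/r\}}+2r^{-2}\psi(ru)+2r^p\psi(u/r).$$
Put $u=tg_k$ with $t=1/(r\tau)$ and integrate. We have
$M(rt)\le r^{2-\varepsilon}M(t)$ and $M(t/r)\le r^{-p-\varepsilon}M(t)$.
So \eqref{modular eq} gives
$$C_1^{-1}M(t)\le\psi(r)\liminf_k\mu\{|g_k|\ge\tau\}
+4C_1r^{-\varepsilon}M(t).$$
Fix $r$ with $r^\varepsilon=8C_1^2$. Since $M(t)\ge r^{-2}M(1/\tau)$, the
required estimate follows.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sec sharp}

Johnson's criterion \cite{J} for embedding a subspace of $L_p$ into $l_p$
involves one weakly null sequence at a time, whereas $(O)$ involves
several. The following example shows that the spreading models of single
sequences do not suffice in our setting. For related examples, see
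\cite{OS}.

\begin{prop}
Let $1<p<q\le2$. There is a subspace $Z$ of $L_p$ such that
\begin{equation}\label{spreading}
[a_1\sigma,\dots,a_N\sigma]=\Big(\sum_{j=1}^N|a_j|^q\Big)^{1/q}[\sigma]_1
\end{equation}
for every weakly null sequence $\sigma$ in $Z$ and all scalars $a_j$, with
respect to an equivalent norm, but $Z$ embeds into no space $h_M$.
\end{prop}

\begin{proof}
Put $\gamma=p/q$. For $\gamma<\alpha<1$, let $\eta^{(\alpha)}$ be a
positive stable variable with Laplace transform $\exp(-s^\alpha)$. As
$\alpha\to1$, we have $\eta^{(\alpha)}\to1$ in probability. For fixed
$\beta\in(\gamma,1)$, the moments
$\E(\eta^{(\alpha)})^\beta=\Gamma(1-\beta/\alpha)/\Gamma(1-\beta)$ remain
bounded. Hence we can choose $q_n\in(p,q)$ such that independent variables
$\eta_n$, distributed as $\eta^{(q_n/q)}$, satisfy
$$\sum_n\E|\eta_n-1|^\gamma\le\frac12.$$
Choose integers $d_n$ with $d_n^{1/q_n-1/q}\to\infty$, and let
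$$Z=\Big(\bigoplus_{n=1}^\infty l_{q_n}^{d_n}(l_q)\Big)_{l_q}.$$
Denote its unit vectors by $e_{n,i,k}$, where $i\le d_n$ and $k\ge1$.

We first embed $Z$ into $L_p$. Take copies $\eta_{n,i}$ of $\eta_n$ and
symmetric $q$-stable variables $\theta_{n,i,k}$ of norm one in $L_p$, all
independent. Set $Je_{n,i,k}=\eta_{n,i}^{1/q}\theta_{n,i,k}$. If
$z=(z_n)\in Z$ is finitely supported and $\|z\|=1$, then stability gives
$$\|Jz\|_p^p=\E\Big(\sum_n\eta_n\|z_n\|^q\Big)^\gamma.$$
This differs from $1$ by at most $\sum_n\E|\eta_n-1|^\gamma\le1/2$. So $J$
is an embedding.

Next we verify \eqref{spreading} in the norm of $Z$. It holds in $l_q$.
Applying this in each coordinate, we see that it holds in the sum of the
first $r$ summands of $Z$, for every $r$. Let $\sigma=(x_k)$ be weakly
null in $Z$, and let $\beta_n$ be the limit along $\mathcal U$ of the
norms of the $n$-th components of the $x_k$. Given $\delta>0$, choose $r$
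with $\sum_{n>r}\beta_n^q<\delta^q$. In the iterated limit, the parts of
$x_{k_1},\dots,x_{k_N}$ lying in the summands with $n>r$ are within
$2\delta$ of vectors supported on disjoint sets of indices $n$. Thus
\eqref{spreading} holds up to an error of order $\delta\sum_j|a_j|$, and
we let $\delta\to0$.

Finally, put $\sigma_i=(d_n^{-1/q}e_{n,i,k})_k$ for $i\le d_n$. Then
$[\sigma_i]_{d_n}=1$, while
$$[\sigma_1,\dots,\sigma_{d_n}]=d_n^{1/q_n-1/q}\to\infty.$$
Hence $Z$ fails $(O)$, and so it embeds into no $h_M$.
\end{proof}

Reflexivity cannot be omitted from Corollary \ref{cor L1}. J. Bourgain and
H.P. Rosenthal \cite{BR} constructed a subspace of $L_1$ which has the
Schur property and fails the Radon--Nikod\'ym property. Its weakly null
sequences are norm null, so it satisfies (iv) and (v). On the other hand,
i.i.d.\ mean zero variables span in $L_1$ a $2$-concave Orlicz sequence
space. Such a space is a separable dual, so all its subspaces have the
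Radon--Nikod\'ym property.

\end{document}
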